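# Partial orders with few cover relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the partial orders on $n$ elements that have $m$ cover relations, for subquadratic $m$, and describe a typical one. For every $k\ge 2$, from an explicit threshold of order $n^{1+1/k}(\log n)^{1/k}$ up to a small constant times $n^{1+1/(k-1)}$, almost all of those orders have exactly $k+1$ layers, in proportions $1:2:\cdots:2:1$. Each threshold is sharp. A random order therefore goes through infinitely many phases as $m$ grows, and only in the densest one does it have the shape found by Kleitman and Rothschild.

**Keywords.** partial orders, Hasse diagrams, asymptotic enumeration, phase transitions, generating functions

## 1 Introduction

We study the number $P(n,m)$ of partial orders on $[n]=\{1,\dots,n\}$ with $m$ cover relations, and the structure of a typical such order. An element $y$ *covers* $x$ if $x<y$ and no element lies between them. Thus $m$ is the number of edges of the Hasse diagram.

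### 1.1 Related works

We go from the dense models to the sparse ones.

Kleitman and Rothschild (1975) proved that almost every order on $[n]$ has three layers, of sizes about $n/4$, $n/2$ and $n/4$. Such an order has about $n^2/8$ cover relations. An asymptotic expansion for the total number of orders is given in the recent preprint arXiv:2612.32254. Dhar (1978) asked how the structure changes when a density is prescribed. He measured density by the number of comparable pairs, and Prömel, Steger and Taraz (2001) proved that this model has infinitely many phase transitions.

Counting by cover relations appears in causal set theory, where they are called links. Loomis and Carlip (2018) and Mathur, Singh and Surya (2021) counted certain layered orders with $\Theta(n^2)$ links, up to a factor $e^{o(n^2)}$. Estimates of that precision give no information when $m=o(n^2)$.

The closest results in the sparse range concern an extremal problem. Bollobás, Brightwell and Nešetřil (1986) studied how many edges must be deleted from the random graph $G(n,p)$ to leave a cover graph. Rödl and Thoma (2005) proved that the fraction is close to $1/k$ when $Cn^{-1+1/k}\le p\le cn^{-1+1/(k-1)}$. To our knowledge, the structure of a typical order with $m$ cover relations was not known for any $m$ with $n\ll m\ll n^2$.

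The analogous question for graphs with one forbidden subgraph is better understood. Following Prömel and Steger (1996), Osthus, Prömel and Taraz (2003) found the sharp threshold above which almost all triangle-free graphs are bipartite. Balogh, Morris, Samotij and Warnke (2016) extended this to all cliques. Jenssen, Perkins and Potukuchi (2023) described triangle-free graphs below the threshold.

### 1.2 Motivations and contributions

Say that an order has *type $k$* if its elements can be divided into layers $L_0,\dots,L_k$ so that every cover relation goes from a layer to a higher one, and none goes from $L_0$ to $L_k$. Set
$$
m_k=\frac{k-1}{2}\,n\left(\frac{k+1}{k^2}\,n\log n\right)^{1/k}.
$$
Theorem 2 is the main result. It states that for $k\ge2$ and $0<\varepsilon<1$ there is $b>0$ such that, when
$$
(1+\varepsilon)m_k\le m\le b\,n^{1+1/(k-1)},
$$
almost every order with $m$ cover relations has type $k$. Its two extreme layers have about $n/2k$ elements, and the others about $n/k$. Theorem 3 shows that the threshold is sharp: if $n\ll m\le(1-\varepsilon)m_k$, almost no order has type $k$.

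| $m=n^{1+\alpha}$ | height | layer proportions |
|---|---|---|
| $1/2<\alpha<1$ | 3 | $1:2:1$ |
| $1/3<\alpha<1/2$ | 4 | $1:2:2:1$ |
| $1/4<\alpha<1/3$ | 5 | $1:2:2:2:1$ |

We also estimate $P(n,m)$. Theorem 1 gives its exponential order, and is the counting counterpart of the result of Rödl and Thoma. Theorem 2 and Corollary 1 are more precise.

Two features separate this problem from that of clique-free graphs. Hasse diagrams are defined by forbidden cycles of every length. Moreover, for $k\ge3$, a random graph that respects the layers is very unlikely to be a Hasse diagram. We use the following techniques.

- An integer potential turns all the constraints into one inequality (Lemma 1). The link between orientations, potentials and colourings goes back to Minty (1962), and the cyclic symmetry of Hasse diagrams was studied by Pretzel (1986). A potential over a bipartition is also used in arXiv:2612.32254.
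- A truncated generating function gives an inequality of Janson type that holds for a fixed number of edges and under conditioning on a rare event (Lemma 2). Its proof adapts the argument of Boppana and Spencer (1989). Estimates for graphs conditioned to be triangle-free also appear in Jenssen, Perkins and Potukuchi (2023).
- The approximate structure comes from the container method of Balogh, Morris and Samotij (2015) and Saxton and Thomason (2015).

The overall plan follows Osthus, Prömel and Taraz (2003) and Balogh, Morris, Samotij and Warnke (2016). Above the threshold, misplaced edges are treated according to their degrees. Below it, one misplaced edge is added.

### 1.3 Structure of the article

Section 2 presents the model and outlines the proof. Section 3 studies the multipartite graphs that underlie orders of type $k$. Section 4 contains the results above the threshold, and Section 5 proves its sharpness. The two lemmas on generating functions are proved in Appendix A, and the approximate structure in Appendix B.

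## 2 Models and outline of the method

### 2.1 Notations

The integer $k\ge2$ is fixed, $n$ tends to infinity, and $m\ge n$. Inequalities are claimed for $n$ large enough. A graph on $[n]$ is identified with its edge set. The *height* of an order is the largest number of elements in a chain. We write
$$
N=\Big(1-\frac1k\Big)\frac{n^2}{2},\qquad p=\frac mN,\qquad d=np,\qquad \rho=\frac{d^{k-1}}{n},\qquad \mu_r=p^r\Big(\frac nk\Big)^{r-1}.
$$
These quantities satisfy
$$
n^2\le4N,\qquad \frac{nd}4\le m\le\frac{nd}2,\qquad p\le\rho,\qquad \mu_{r+1}=\frac dk\,\mu_r,\qquad \mu_k=\Big(\frac m{m_k}\Big)^k\Big(1+\frac1k\Big)\log n. \tag{1}
$$
The condition $m\le bn^{1+1/(k-1)}$ with $b$ small means that $\rho$ is at most a small constant.

### 2.2 Diagrams and potentials

An *oriented graph* is a simple graph with a direction on each edge. The *diagram* of an order has an arc $x\to y$ whenever $y$ covers $x$. It determines the order, so $P(n,m)$ counts the diagrams with $m$ arcs.

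**Definition 1.** A *potential* is a map $h:[n]\to\mathbb Z$. An arc $x\to y$ is *regular* if $1\le h(y)-h(x)\le k-1$, and is a *defect* otherwise. A potential is *optimal* for a diagram if it minimizes the number of defects. A *layering* is a potential with values in $\{0,\dots,k\}$, and its layers are $L_i=h^{-1}(i)$.

An order has type $k$ exactly when its diagram has no defect for some layering.

**Definition 2.** A *colouring* is a map $c:[n]\to\mathbb Z/k\mathbb Z$, with classes $V_0,\dots,V_{k-1}$. Let $\Omega_c$ be the set of pairs of vertices with different colours. For such a pair, the *step* from $x$ to $y$ is the representative of $c(y)-c(x)$ in $\{1,\dots,k-1\}$. A cycle of $\Omega_c$ is *round* if its steps add up to $k$ in one of its two directions. We denote by $Z(c)$ the number of subgraphs of $\Omega_c$ with $m$ edges and no round cycle.

A round cycle has between $3$ and $k$ edges. In particular, there is none for $k=2$. We have
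$$
|\Omega_c|=N-\frac12\sum_i\Big(|V_i|-\frac nk\Big)^2. \tag{2}
$$
Given $0<\sigma\le1/4$, a colouring is *balanced* if all its classes have size $(1\pm\sigma)n/k$. Then $|\Omega_c|\ge(1-\sigma^2)N$. The colouring of a potential $h$ is $c=h\bmod k$.

Consider an oriented graph $D$ and a potential $h$. For adjacent $x$ and $y$, define the *gain*
$$
\ell(x,y)=\begin{cases}h(y)-h(x)&\text{if }x\to y,\\ h(y)-h(x)+k&\text{if }y\to x.\end{cases}
$$
The gain of a walk is the sum of the gains along it.

**Lemma 1.**

1. *We have $\ell(x,y)+\ell(y,x)=k$. The arc between $x$ and $y$ is regular if and only if $1\le\ell(x,y)\le k-1$, and then $\ell(x,y)$ is the step from $x$ to $y$.*
2. *$D$ is a diagram if and only if every cycle has gain at least $2k$ in both directions.*
3. *The regular arcs of a diagram form a subgraph of $\Omega_c$ without round cycles. If $h$ is a layering, exactly $Z(c)$ diagrams with $m$ arcs have no defect.*

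*Proof.* The first point follows from the definitions.

The gain of a cycle is $k$ times the number of arcs traversed backwards. A cycle with no backward arc is a directed cycle. A cycle with one backward arc consists of a directed path and an arc implied by it. Diagrams are the oriented graphs that contain neither, which proves the second point.

The gain of a cycle of regular arcs is a positive multiple of $k$, and equals $k$ in some direction exactly when the cycle is round. For a layering, every edge of $\Omega_c$ becomes regular when directed towards the larger value of $h$. This proves the third point. ∎

### 2.3 Outline of the method

This subsection is informal and is not used in the proofs.

**The exponents.** A random subgraph of $\Omega_c$ with $m$ edges has about $d^k$ round cycles or fewer. When $\rho$ is small, this is a small fraction of $m$, and avoiding them costs little at the exponential scale. When $m\gg n^{1+1/k}$, cycles with $k+1$ edges can no longer be avoided cheaply. The best choice is then to use exactly $k$ colours.

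**The layers.** Given $c$, each vertex of $V_0$ can be placed either in $L_0$ or in $L_k$. This produces $k+1$ layers, two of which have half the size of the others.

**The threshold.** A defect inside a layer forms a forbidden cycle with any path between its ends that goes once around the colours in the appropriate direction. About $\mu_k$ such paths are expected. The expected number of defects should thus be of order $me^{-\mu_k}$, which changes from large to small at $m_k$.

## 3 Graphs without round cycles

In this section $c$ is a balanced colouring, $K>1$ is a constant, and $\lambda=Kp$. We assume that $\rho$ is small enough in terms of $k$ and $K$. In particular, $\lambda\le1/2$. Implied constants depend only on $k$ and $K$.

The *weight* of a family of subgraphs of $\Omega_c$ is the sum of $\lambda^{|G|}$ over its members $G$ with **at most $m$ edges**. For a family $\mathcal A$ of nonempty subsets of $\Omega_c$, let $\Xi(\mathcal A)$ be the weight of the graphs that contain no member of $\mathcal A$. The family of round cycles is denoted by $\mathcal R$. The next two lemmas are proved in Appendix A.

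**Lemma 2.** *Let $B_1,\dots,B_t$ be nonempty subsets of $\Omega_c$ with at most $2k$ edges. Define $q$ by $1/q=1/\lambda+N/(m-2k)$, so that $q\sim pK/(K+1)$. Then*
$$
\prod_i\big(1-\lambda^{|B_i|}\big)\le\frac{\Xi(\mathcal A\cup\{B_1,\dots,B_t\})}{\Xi(\mathcal A)}\le\exp\Big(-\sum_i(1-\theta_i)\,q^{|B_i|}\Big).
$$
*Here $\theta_i=2k\lambda+\sum_C\lambda^{|C\setminus B_i|}$, where $C$ ranges over the members of $\mathcal A\cup\{B_1,\dots,B_{i-1}\}$ that share an edge with $B_i$.*

**Lemma 3.** *The number of subgraphs of $\Omega_c$ with exactly $m$ edges that contain no member of $\mathcal A$ is at most $\lambda^{-m}\Xi(\mathcal A)$, and at least*
$$
\Big(1-\lambda-\frac{m+\sum_{A\in\mathcal A}|A|\lambda^{|A|}}{\lambda|\Omega_c|}\Big)\lambda^{-m}\,\Xi(\mathcal A).
$$

The terms $\theta_i$ will be bounded with the following estimate.

**Lemma 4.** *Let $B\subset\Omega_c$ have at most $2k$ edges. Consider the sum of $\lambda^{|C\setminus B|}$ over graphs $C\not\subset B$ that share an edge with $B$.*

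1. *Over the round cycles $C$, this sum is $O(\rho)$.*
2. *Over the paths $C$ with $r\le2k$ edges and given ends, it is $O(d^{r-1}/n)$. It is $O(d^{r-1}/n^2)$ if neither end is a vertex of $B$.*

*Proof.* Let $f=|C\setminus B|$, so $1\le f\le|C|-1$. Cut $C\setminus B$ at the vertices of $B$. This gives $j\ge1$ paths with $f-j$ inner vertices in total. Every other vertex of $C$ is a vertex of $B$ or a given end. For fixed $f$ and $j$, there are thus $O(n^{f-j})$ choices of $C$, and they contribute $O(d^f/n^j)$. If neither end of $C$ is a vertex of $B$, a shared edge separates the two ends, so $j\ge2$. ∎

**Proposition 1.**

1. *If $K\ge4$, then $Z(c)\le\lambda^{-m}\Xi(\mathcal R)\le2Z(c)$.*
2. *If the class sizes differ by at most one, then $Z(c)\ge e^{-O(\rho m)}N^m/m!$, where the implied constant depends only on $k$.*
3. *For $S\subset\Omega_c$, the graphs with no round cycle and no edge in $S$ have weight at most $e^{-p|S|/4}\,\Xi(\mathcal R)$.*

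*Proof.* We have $\sum_{A\in\mathcal R}|A|\lambda^{|A|}=O(d^k)=O(\rho m)$ and $\lambda|\Omega_c|\ge K(1-\sigma^2)m$. Lemma 3 gives the first point.

For the second, take $K=4$. The lower bound of Lemma 2 gives
$$
\Xi(\mathcal R)\ge e^{-O(\rho m)}\,\Xi(\emptyset)\ge e^{-O(\rho m)}\lambda^m\binom{|\Omega_c|}{m}.
$$
The binomial coefficient is at least $(1-2p)^mN^m/m!$, and we apply the first point.

For the third, apply Lemma 2 with $\mathcal A=\mathcal R$ to the single edges of $S$. We have $q\ge(1-o(1))p/2$, and $\theta_i=O(\rho)$ by Lemma 4. ∎

Defects will force the regular arcs to avoid certain paths. A path in $\Omega_c$ is *forward* if all its steps equal $1$. A *demand* is a triple $(x,y,r)$ with $x\ne y$, $k-1\le r\le2k-1$ and $r\equiv c(y)-c(x)\pmod k$. A graph *respects* this demand if it has no forward path with $r$ edges from $x$ to $y$.

**Definition 3.** A *$\gamma$-system* is a set of demands $(x_i,y_i,r_i)$, whose unordered pairs $\{x_i,y_i\}$ are distinct, together with costs $0\le\kappa_i\le\mu_{r_i}$. For each vertex, the demands having it as an end must have total cost at most $\gamma d$. The cost of the system is $\sum_i\kappa_i$.

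**Proposition 2.** *For every $\delta\in(0,1)$ there are $K\ge4$ and $\gamma>0$ such that the following holds when $\sigma$ and $\rho$ are small enough. The graphs that have no round cycle and respect a given $\gamma$-system of cost $\kappa$ have weight at most $e^{-(1-\delta)\kappa}\,\Xi(\mathcal R)$.*

*Proof.* Choose $K$ large and $\sigma$ small so that $q^r\ge(1-\delta/3)p^r$ for $r\le2k$, and so that each demand $(x,y,r)$ forbids at least $(1-\delta/3)(n/k)^{r-1}$ paths.

List all the forbidden paths by nonincreasing number of edges. They are distinct as edge sets, so no path is contained in a later one. Keep each path of the $i$th demand independently with probability $w_i=\kappa_i/\mu_{r_i}$. For every outcome, Lemma 2 applied to $\mathcal A=\mathcal R$ and the kept paths bounds the required weight by
$$
\Xi(\mathcal R)\exp\Big(-\sum_{B\text{ kept}}(1-\theta_B)\,q^{|B|}\Big).
$$
We may therefore replace the exponent by its expectation.

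Fix a forbidden path $B$ and condition on it being kept. By Lemma 4, the term $2k\lambda$ and the round cycles contribute $O(\rho)$ to $\theta_B$. Since $d^{r-1}/n=O(\mu_r/d)$, the paths of the $i$th demand contribute $O(\kappa_i/d)$ in expectation. They contribute $O(\kappa_i/(dn))$ if neither $x_i$ nor $y_i$ lies on $B$.

The demands with an end on $B$ have total cost at most $2k\gamma d$, and $\kappa\le\gamma dn$. Hence the expectation of $\theta_B$ is $O(\rho+\gamma)$. This is at most $\delta/3$ when $\gamma$ and $\rho$ are small. The expected sum in the exponent is then at least $(1-\delta/3)^3\sum_iw_i\mu_{r_i}\ge(1-\delta)\kappa$. ∎

## 4 Orders above the threshold

### 4.1 Approximate structure

The following proposition is proved in Appendix B.

**Proposition 3.** *For every $\eta>0$ there is $\zeta>0$ such that the following holds when $m\gg n^{1+1/k}$. At most $e^{-\zeta m}N^m/m!$ diagrams with $m$ arcs have more than $\eta m$ defects for every potential. Moreover, $P(n,m)\le e^{o(m)}N^m/m!$.*

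Together with Lemma 1 and Proposition 1(2), it gives the exponential order of $P(n,m)$.

**Theorem 1.** *If $k\ge2$ and $n^{1+1/k}\ll m\ll n^{1+1/(k-1)}$, then*
$$
P(n,m)=\Big(1-\frac1k+o(1)\Big)^m\binom{n(n-1)/2}{m}.
$$

For the rest of Section 4, fix $\varepsilon\in(0,1)$ and assume $m\ge(1+\varepsilon)m_k$. Then
$$
d\ge n^{1/k}\qquad\text{and}\qquad\mu_k\ge(1+\varepsilon)\log m. \tag{3}
$$
To check the second inequality, write $m=zm_k$. Then $\mu_k\ge(1+\varepsilon)z(1+1/k)\log n$ by (1), while $\log m=(1+1/k)\log n+\log z+O(\log\log n)$.

The constants are chosen in the following order. Set $\delta=\varepsilon/10$. Take $K$, $\gamma$ and $\sigma\le\varepsilon/4$ from Proposition 2. Then choose $\beta$, $\xi$, $\eta$, and finally the upper bound on $\rho$, each small enough in terms of those before it.

We will compare $P(n,m)$ with
$$
W=\sum_{c\text{ balanced}}2^{|V_0|}Z(c).
$$
By Lemma 1, $W$ counts the pairs $(h,D)$ where $h$ is a layering with balanced colouring and $D$ is a diagram with $m$ arcs and no defect. By Proposition 1,
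$$
W\ge e^{-O(\rho m)}N^m/m!. \tag{4}
$$

### 4.2 Normal potentials

A pair of $\Omega_c$ is *far* if the values of $h$ on it differ by more than $k$. Let $M(h)$ be the number of far pairs. Exactly $|\Omega_c|-M(h)$ pairs can carry a regular arc.

A potential is *normal* if its colouring is balanced, $|h|\le2kn$, and $i$ is a median of $h$ on $V_i$ for each $0\le i\le k-1$. It is *flat* if $h$ or $h+1$ is a layering.

**Lemma 5.** *All but $o(W)$ diagrams with $m$ arcs have a normal optimal potential with at most $\eta m$ defects. The sum of $2^{|V_0|}Z(c)$ over the unbalanced colourings is $o(W)$.*

*Proof.* A gap larger than $k$ between consecutive values of a potential can be reduced to $k$ without changing the set of defects. Every diagram therefore has an optimal potential $h$ with values in $[0,kn]$. There are $e^{o(m)}$ such potentials. By Proposition 3 and (4), we may assume that $h$ has at most $\eta m$ defects.

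Suppose that $|\Omega_c|-M(h)\le(1-\sigma^2/k^2)N$. For $\eta$ small, the number of diagrams with at most $\eta m$ defects for $h$ is at most
$$
\sum_{t\le\eta m}\frac{n^{2t}}{t!}\,\frac{((1-\sigma^2/k^2)N)^{m-t}}{(m-t)!}\le\frac{N^m}{m!}\,e^{-(1-\eta)\sigma^2m/k^2}\sum_{t\le\eta m}\binom mt4^t\le\frac{N^m}{m!}\,e^{-\sigma^2m/(2k^2)}.
$$
By (4), these potentials account for $o(W)$ pairs $(h,D)$. By (2), they include every layering with an unbalanced colouring, which proves the second statement.

For any other $h$, the colouring is balanced and $M(h)<\sigma^2n^2/(2k^2)$. Choose a median $a_i$ among the values of $h$ on $V_i$. If $a_i-a_j>k$, then $M(h)\ge|V_i||V_j|/4$, which is too large. The $a_i$ are distinct modulo $k$, so they are $k$ consecutive integers. Adding a constant to $h$ makes it normal. ∎

**Lemma 6.** *Fix $\tau>0$. Uniformly over balanced colourings $c$, the sum of $e^{-\tau pM(h)}$ over the normal potentials with colouring $c$ that are not flat is $o\big(2^{|V_0|}+2^{|V_{k-1}|}\big)$.*

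*Proof.* Call $v$ an *outlier* if $h(v)\notin[-1,k]$. Suppose that $h(v)\ge k+1$. If $v\notin V_0$, it is far from at least half of $V_0$. If $v\in V_0$, then $h(v)\ge2k$, and it is far from at least half of $V_1$. The case $h(v)\le-2$ is symmetric. Hence each outlier belongs to at least $n/(4k)$ far pairs.

The other values of $h$ are determined by $A^+=h^{-1}(k)\subset V_0$ and $A^-=h^{-1}(-1)\subset V_{k-1}$. If there are $j$ outliers, then
$$
M(h)\ge|A^+||A^-|+\frac{jn}{8k}.
$$
The choice of the outliers and of their values contributes a factor at most $1+\sum_{j\ge1}(5kn^2e^{-\tau d/(8k)})^j$, where the sum is $o(1)$.

A potential without outliers is flat if $A^+$ or $A^-$ is empty, and there are at most $2^{|V_0|}+2^{|V_{k-1}|}$ such pairs of sets. It remains to sum $e^{-\tau p|A^+||A^-|}$ over the pairs of nonempty sets.

For a small constant $\alpha>0$, at most $2^{n/(4k)}=o(2^{|V_0|})$ pairs have both sizes below $\alpha n$. If $|A^+|\ge\alpha n$, the sum over nonempty $A^-$ is at most $(1+e^{-\tau\alpha d})^n-1=o(1)$. These pairs contribute $o(2^{|V_0|})$. The case $|A^-|\ge\alpha n$ is symmetric. ∎

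### 4.3 The cost of defects

In this subsection $h$ is a fixed normal potential, and the estimates are uniform in $h$. We start with defects of low degree.

**Lemma 7.** *Let $T$ range over the nonempty oriented graphs made of defects and having maximum degree less than $\beta d$. To each $T$ one can associate a $\gamma$-system, of cost $\kappa(T)$, that is respected by the regular arcs of every diagram containing $T$, in such a way that*
$$
\sum_T\lambda^{|T|}e^{-(1-3\delta)\kappa(T)}=o(1).
$$

*Proof.* By Lemma 1, the ends of each arc of $T$ can be named $x,y$ so that $\ell(x,y)\le0$. Let $r\in[k,2k-1]$ satisfy $r\equiv c(x)-c(y)$. A forward path of $r$ regular arcs from $y$ to $x$ would close a cycle of gain less than $2k$. So the demand $(y,x,r)$ is respected.

Let $t_v$ be the degree of $v$ in $T$. The *owner* of an arc is its end of larger degree, with ties broken by label. Set $\kappa_0=(1+\varepsilon)\log m$, and give an arc with owner $v$ the cost $\min(\kappa_0,\gamma d/t_v)$. By (3), this defines a $\gamma$-system.

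Call $v$ *heavy* if $t_v>\gamma d/\kappa_0$. The arcs that meet no heavy vertex have cost $\kappa_0$. Since $n^2\lambda=O(m)$ and $(1-3\delta)(1+\varepsilon)>1$, the sum over all sets of such arcs, including the empty set, is at most
$$
\exp\big(n^2\lambda e^{-(1-3\delta)\kappa_0}\big)=1+o(1).
$$

Now fix the heavy vertices and their degrees. The remaining arcs have heavy owners. There are at least $\frac12\sum_{v\text{ heavy}}t_v$ of them, and each costs at least $\gamma/\beta$. As $1-3\delta\ge1/2$, we can use one quarter of each cost for this lower bound and another quarter for the summation. The sum over these arcs is at most
$$
\prod_{v\text{ heavy}}e^{-\gamma t_v/(8\beta)}\big(1+\lambda e^{-\gamma d/(4t_v)}\big)^{2n}\le\prod_{v\text{ heavy}}\exp\Big(-\frac{\gamma t_v}{8\beta}+\frac{8Kt_v}{\gamma}\Big)\le\prod_{v\text{ heavy}}e^{-t_v}.
$$
We used $e^{-z}\le1/z$ and took $\beta$ small. The sum over the nonempty sets of heavy vertices and their degrees is at most
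$$
\Big(1+\sum_{t>\gamma d/\kappa_0}e^{-t}\Big)^n-1=o(1),
$$
because $d\ge n^{1/k}$. Multiplying the two contributions and removing the empty graph proves the lemma. ∎

We turn to the vertices that carry many defects. Set $s=\lfloor\beta d/2\rfloor$. Let $U$ be a nonempty set of at most $\eta n/\beta$ vertices, and $H$ an oriented graph all of whose arcs meet $U$. For $v\in U$, sort its neighbours $x$ in $H$ by increasing gain $\ell(v,x)$, with ties broken by label. Let $X_v$ consist of the first $s$ of them, and $Y_v$ of the last $s$. The pair $(U,H)$ is *admissible* if each $v\in U$ has at least $2s$ neighbours and
$$
\ell(v,y)-\ell(v,x)\ge k-1\qquad\text{for all }x\in X_v,\ y\in Y_v. \tag{5}
$$

**Lemma 8.** *To each admissible pair one can associate a $\gamma$-system, of cost $\kappa(U,H)$, that is respected by the regular arcs of $D-U$ for every diagram $D$ containing $H$, in such a way that*
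$$
\sum_{(U,H)}\lambda^{|H|}e^{-\delta\kappa(U,H)/2}=o(1).
$$

*Proof.* Let $x\in X_v$ and $y\in Y_v$. By (5), the walk $y,v,x$ has gain at most $1$. Let $r\in[k-1,2k-2]$ satisfy $r\equiv c(y)-c(x)$. By Lemma 1, the regular arcs of $D-U$ respect the demand $(x,y,r)$. We select some of these demands and give each the cost $\mu=\mu_{k-1}$. By (1) and (3),
$$
p\le\mu\le\rho\qquad\text{and}\qquad\mu\ge\frac{\log n}{d}.
$$

**Selection.** Put $u=|U|$, $\Lambda=20K/\delta$ and $g=\lceil\Lambda d/\mu\rceil$. Note that $g=o(s^2)$. We build a graph $Q$ on $[n]\setminus U$, initially empty, by treating the vertices of $U$ in increasing order. A vertex is *saturated* when its current degree in $Q$ is at least $\xi d/\mu$.

The vertex $v$ *succeeds* if $X_v\times Y_v$ contains at least $g$ pairs that are not in $Q$ and whose ends are unsaturated and outside $U$. In that case, we add the first $g$ such pairs to $Q$ and select their demands.

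Since $\mu\le\rho\le\xi$, the degrees in $Q$ never exceed
$$
\xi d/\mu+s\le2\xi d/\mu\le2\xi n.
$$
For $\xi\le\gamma/2$ we thus obtain a $\gamma$-system. Each success adds at least $\Lambda d$ to its cost. The number of saturated vertices is at most $2gu\mu/(\xi d)\le4\Lambda u/\xi$. For $\eta$ small, both this number and $u$ are at most $\xi n$.

**Failures.** If $v$ does not succeed, it has at least $s/4$ neighbours in one of the following sets:

- (a) the set $U$;
- (b) the set of saturated vertices;
- (c) the neighbourhood in $Q$ of some vertex.

Indeed, otherwise $X_v$ and $Y_v$ each contain at least $s/2$ unsaturated vertices outside $U$, and each vertex has fewer than $s/4$ neighbours in $Q$ that belong to $Y_v$. This leaves at least $s^2/8\ge g$ available pairs.

**Summation.** Fix $U$. Let $H$ contain each possible arc that meets $U$ independently with probability $\lambda/(1+\lambda)$. There are at most $2nu$ such arcs. The sum over admissible $H$ is therefore at most
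$$
e^{2Kdu}\;\mathbb E\big[e^{-\delta\kappa(U,H)/2}\,\mathbf 1_{(U,H)\text{ admissible}}\big].
$$
A binomial variable of mean at most $\nu$ is at least $t\ge\nu$ with probability at most $(e\nu/t)^t$. Choose $\xi$ so small that
$$
(150K\xi/\beta)^{s/8}\le e^{-10Kd}.
$$

If (a) holds for at least $u/3$ vertices, then $U$ spans at least $su/24$ arcs. The expected number of arcs in $U$ is at most $u^2\lambda\le\xi Kdu$. This event thus has probability at most $e^{-10Kdu/3}$.

Reveal the arcs inside $U$, and then, for each $v\in U$ in turn, the arcs between $v$ and $[n]\setminus U$. Run the selection along the way, and stop if admissibility is violated. When $v$ is reached, the sets in (b) and (c) are already determined. There are at most $n+1$ of them. They lie outside $U$ and have size at most $2\xi n$. The conditional probability that (b) or (c) holds for $v$ is at most
$$
(n+1)(150K\xi/\beta)^{s/4}\le e^{-10Kd}.
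$$
So this happens for at least $u/3$ vertices with probability at most $2^ue^{-10Kdu/3}$.

Outside these two events, at least $u/3$ vertices succeed, and $e^{-\delta\kappa(U,H)/2}\le e^{-10Kdu/3}$. The sum over $H$ is thus at most $(2^u+2)e^{-4Kdu/3}\le e^{-Kdu}$. Finally, $\sum_{u\ge1}n^ue^{-Kdu}=o(1)$. ∎

**Proposition 4.** *Let $h$ be a normal potential.*

1. *At most $2e^{-pM(h)/4}Z(c)$ diagrams with $m$ arcs have no defect for $h$.*
2. *The number of diagrams with $m$ arcs for which $h$ is optimal and has between $1$ and $\eta m$ defects is $o\big(e^{-\delta pM(h)/4}Z(c)\big)$, uniformly in $h$.*

*Proof.* Regular arcs avoid the far pairs and the round cycles, and their directions are determined by $h$. The first point thus follows from Proposition 1.

Let $D$ be counted by the second point, and let $U$ be the set of vertices incident to at least $\beta d$ defects. Then $|U|\le2\eta m/(\beta d)\le\eta n/\beta$. Split $D$ into the set $H$ of arcs that meet $U$, the set $T$ of the other defects, and the set $G$ of the other regular arcs. At least one of $U$ and $T$ is nonempty.

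If $U$ is nonempty, then $(U,H)$ is admissible. Indeed, suppose that (5) fails at $v$. Then all but at most $2s-2<\beta d$ of the gains $\ell(v,x)$ lie in an interval of $k-1$ integers. Changing $h(v)$ translates all these gains and can move that interval to $[1,k-1]$. This would reduce the number of defects, contrary to optimality.

Fix $(U,H,T)$, and give cost zero to an empty part. The graph $G$ has $m-|H|-|T|$ edges and no round cycle. It respects the systems of Lemmas 7 and 8, and avoids the far pairs. By Propositions 1 and 2, the number of choices for $G$ is at most
$$
2Z(c)\,\lambda^{|H|+|T|}\min\Big(e^{-(1-\delta)\kappa(T)},\ e^{-\kappa(U,H)/2},\ e^{-pM(h)/4}\Big).
$$
Bound the minimum by the geometric mean with exponents $1-2\delta$, $\delta$ and $\delta$. This gives at most
$$
2Z(c)\,e^{-\delta pM(h)/4}\cdot\lambda^{|T|}e^{-(1-3\delta)\kappa(T)}\cdot\lambda^{|H|}e^{-\delta\kappa(U,H)/2}.
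$$
By Lemmas 7 and 8, the sum of the product of the last two factors over all $(U,H,T)\ne(\emptyset,\emptyset,\emptyset)$ is at most $(1+o(1))^2-1=o(1)$. ∎

### 4.4 Exact structure and enumeration

**Theorem 2.** *For every $k\ge2$ and $\varepsilon\in(0,1)$ there is $b>0$ such that the following holds when*
$$
(1+\varepsilon)m_k\le m\le b\,n^{1+1/(k-1)}.
$$
*With probability tending to $1$, a uniformly random order on $[n]$ with $m$ cover relations has type $k$ and height $k+1$, and its cover graph has chromatic number $k$. Its layers $L_0$ and $L_k$ have size $(1\pm\varepsilon)n/(2k)$, and the others have size $(1\pm\varepsilon)n/k$. Moreover,*
$$
P(n,m)\sim\sum_{c}2^{|V_0|}Z(c),
$$
*where the sum is over all colourings.*

*Proof.* Balance and $Z(c)$ are invariant under rotation of the colours, so
$$
\sum_{c\text{ balanced}}\big(2^{|V_0|}+2^{|V_{k-1}|}\big)Z(c)=2W.
$$
Each colouring has at most $2^{|V_0|}+2^{|V_{k-1}|}$ flat potentials. We sum the bounds of Proposition 4 over the normal potentials, using Lemma 6. The diagrams with a normal optimal potential that has between $1$ and $\eta m$ defects number $o(W)$. So do the diagrams that have no defect for a normal potential that is not flat. By Lemma 5, all but $o(W)$ diagrams therefore occur in one of the $W$ pairs $(h,D)$.

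We now describe these pairs. Given $c$, a layering is an arbitrary division of $V_0$ into $L_0$ and $L_k$. Hence all but $o(W)$ pairs have the stated layer sizes, with all layers of size at least $n/(4k)$. Fix such a layering. By Proposition 1, at most $2e^{-d/(16k)}Z(c)$ diagrams leave a given vertex without neighbours in a given adjacent layer. So, in all but $o(W)$ pairs, every vertex has a neighbour in each adjacent layer.

For these pairs, $h(v)+1$ is the size of a longest chain with top element $v$. Thus $D$ determines $h$ and has height $k+1$. It follows that $P(n,m)\sim W$ and that almost all orders have the stated layers. By Lemma 5, the sum defining $W$ can be extended to all colourings.

Finally, $c$ is a proper $k$-colouring of the cover graph. A diagram with a $(k-1)$-colourable cover graph is specified by a linear extension, a colouring and an edge set. There are at most
$$
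n!\,k^n\,\frac1{m!}\Big(\frac{k-2}{k-1}\cdot\frac{n^2}2\Big)^m
$$
such diagrams, which is $o(W)$ by (4). ∎

For $k=2$ there is no round cycle, and the formula reads
$$
P(n,m)\sim\sum_{j}\binom nj\,2^j\binom{j(n-j)}{m}.
$$
For larger $k$, we obtain the second term of $\log P(n,m)$. Let $N_0=\max_c|\Omega_c|$ be the number of edges of the $k$-partite Turán graph.

**Corollary 1.** *If $k\ge3$ and $(1+\varepsilon)m_k\le m\ll n^{1+1/(k-1)}$, then*
$$
P(n,m)=\binom{N_0}{m}\exp\bigg(-(1+o(1))\Big(\frac{2m}{(k-1)n}\Big)^k\bigg).
$$

*Proof.* We have $2m/((k-1)n)=d/k$, $n=o(d^k)$ and $\rho=o(1)$. For any fixed small $\sigma$, the proof of Theorem 2 gives $P(n,m)=e^{O(n)}\max Z(c)$, the maximum being over balanced colourings. There are $\prod_i|V_i|$ round cycles with $k$ edges.

For the upper bound, apply Lemma 2 to these cycles with $\mathcal A=\emptyset$ and $K$ large. Lemma 4 gives $\theta_i=o(1)$, and Lemma 3 gives $\lambda^{-m}\Xi(\emptyset)\le2\binom{N_0}{m}$. Hence
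$$
Z(c)\le2\binom{N_0}{m}\exp\bigg(-(1-o(1))\Big(\frac{(1-\sigma)K}{K+1}\cdot\frac dk\Big)^k\bigg).
$$
Then let $K\to\infty$ and $\sigma\to0$.

For the lower bound, take $|\Omega_c|=N_0$ and $K>1$. We have $\sum_{A\in\mathcal R}\lambda^{|A|}\sim(Kd/k)^k$. The lower bounds of Lemmas 2 and 3 give
$$
Z(c)\ge\binom{N_0}{m}\exp\big(-(1+o(1))(Kd/k)^k\big).
$$
Then let $K\to1$. ∎

## 5 Orders below the threshold

**Theorem 3.** *Let $k\ge2$ and $\varepsilon\in(0,1)$. If $n\ll m\le(1-\varepsilon)m_k$, the proportion of orders of type $k$ among the orders on $[n]$ with $m$ cover relations tends to $0$.*

*Proof.* There are at most $(k+1)^nN^m/m!$ orders of type $k$. Apply Proposition 1(2) with $k+1$ in place of $k$. When $d^k/n$ is small, it gives
$$
P(n,m)\ge e^{-O(md^k/n)}\Big(\frac{k^2}{k^2-1}\Big)^m\frac{N^m}{m!}.
$$
This proves the theorem when $d^k\le\alpha n$, for some constant $\alpha>0$. We now assume $d^k>\alpha n$. Note that $\rho=o(1)$.

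Set $K=1+\varepsilon/4$ and $\sigma=\varepsilon/10$. Call a layering *good* if its colouring is balanced and all its layers have at least $n/(3k)$ elements. Let $W'$ be the sum of $Z(c)$ over the good layerings. By (2) and Proposition 1(2), the unbalanced colourings contribute a vanishing fraction of $\sum_c2^{|V_0|}Z(c)$. Almost all layerings of a balanced colouring are good. Hence there are at most $(1+o(1))W'$ orders of type $k$. We construct many more orders with one defect.

**Counting the graphs.** Fix a good layering $h$ and distinct $x,y\in L_1$. Let $\mathcal B$ be the family of paths in $\Omega_c$ from $y$ to $x$ whose steps add up to $k$. Separating the paths with $k$ edges from the shorter ones, we find
$$
\sum_{B\in\mathcal B}\lambda^{|B|}\le\big(K(1+\sigma)\big)^k\mu_k+O(\rho)\le\Big(1-\frac\varepsilon2\Big)\Big(1+\frac1k\Big)\log n+o(1).
$$
Put $\omega=n^{-(1-\varepsilon/3)(1+1/k)}$. By Lemma 2, $\Xi(\mathcal R\cup\mathcal B)\ge\omega\,\Xi(\mathcal R)$.

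Since $K(1-\sigma^2)>1$, Lemma 3 provides $\Omega(\omega\lambda^{-m}\Xi(\mathcal R))$ graphs with $m$ edges and no member of $\mathcal R\cup\mathcal B$. Deleting an edge shows that there are at least $m/N=p$ times as many with $m-1$ edges. By Proposition 1(3), at most $2ne^{-d/(12k)}\lambda^{1-m}\Xi(\mathcal R)$ of those have a vertex without neighbours in some adjacent layer. This is negligible. After discarding them, $\Omega(p\,\omega Z(c))$ graphs $G$ remain.

**Building the diagrams.** Direct the edges of $G$ towards the higher layers and add the arc $x\to y$. We check the condition of Lemma 1, recalling that the gain of a cycle is a multiple of $k$.

- A cycle of $G$ has gain at least $2k$, because it is not round.
- A cycle that goes from $y$ to $x$ along the new arc has gain larger than $\ell(y,x)=k$.
- A cycle that goes from $x$ to $y$ along the new arc has the gain of a path of $G$ from $y$ to $x$. This is positive, and differs from $k$ because the path is not in $\mathcal B$.

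So we obtain a diagram with $m$ arcs. Its height is $k+2$, and $x,y$ are the second and third elements of every longest chain. The diagram therefore determines $x$ and $y$, then $G$ with its orientation, and then $h$ as in the proof of Theorem 2.

Summing over $h$, $x$ and $y$ gives $P(n,m)=\Omega(n^2p\,\omega W')$. Since $n^2p=\Omega(n^{1+1/k})$, the factor $n^2p\,\omega$ tends to infinity. ∎

## 6 Conclusion

For $m=n^{1+\alpha}$, with $0<\alpha<1$ and $1/\alpha$ not an integer, a typical order has height $\lceil1/\alpha\rceil+1$. Theorem 2 leaves three ranges undescribed.

The first consists of the windows between consecutive phases, from $m=\Theta(n^{1+1/k})$ to $m_k$. Each has multiplicative width $O((\log n)^{1/k})$. There, Theorem 3 excludes type $k$, and Proposition 3 gives only an approximate structure, when $m\gg n^{1+1/k}$. The second is $m=n^{1+o(1)}$, where $k$ would have to grow with $n$. The third is the dense range $m\ge bn^2$, where our estimates, which need $\lambda$ to be small, do not apply.

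## A Truncated generating functions

Let $\mathcal D$ be a nonempty family of subgraphs of $\Omega_c$ that is closed under taking subsets. Choose $G\in\mathcal D$ with at most $m$ edges, with probability proportional to $\lambda^{|G|}$. Deleting a fixed set $S$ is injective on the graphs that contain it, so
$$
\Pr(S\subset G)\le\lambda^{|S|}. \tag{6}
$$

*Proof of Lemma 2.* We add the sets $B_i$ one at a time. Let $B=B_i$, and let $\mathcal D$ consist of the graphs that contain no member of $\mathcal A\cup\{B_1,\dots,B_{i-1}\}$. Forbidding $B$ multiplies the weight by $1-\Pr(B\subset G)$. The lower bound follows from (6).

For the upper bound, let
$$
\mathcal E=\{G\in\mathcal D:\ G\cap B=\emptyset,\ G\cup B\in\mathcal D\}.
$$
A graph of $\mathcal D\setminus\mathcal E$ contains an edge of $B$, or contains $C\setminus B$ for one of the sets $C$ in the definition of $\theta_i$. By (6), $\Pr(G\in\mathcal E)\ge1-\theta_i$.

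Let $E_j$ be the number of members of $\mathcal E$ with $j$ edges, and $F_j=\sum_{l\le j}E_l\lambda^l$. The family $\mathcal E$ is closed under taking subsets and $|\Omega_c|\le N$, so $jE_j\le NE_{j-1}$. Thus $F_j\le(1+\lambda N/j)F_{j-1}$, which gives $\lambda F_{j-1}\ge qF_j$ for $j\ge m-2k$.

The members of $\mathcal D$ that contain $B$ are the sets $G\cup B$ with $G\in\mathcal E$. Their weight is
$$
\lambda^{|B|}F_{m-|B|}\ge q^{|B|}F_m.
$$
Since $F_m$ is the weight of $\mathcal E$, we get $\Pr(B\subset G)\ge(1-\theta_i)q^{|B|}$. We conclude with $1-z\le e^{-z}$. ∎

*Proof of Lemma 3.* Let $\mathcal D$ consist of the graphs that contain no member of $\mathcal A$. The required number is $\Pr(|G|=m)\,\lambda^{-m}\Xi(\mathcal A)$, which gives the upper bound. For each edge $f\in\Omega_c$, (6) implies
$$
\Pr(f\in G)=\lambda\Pr\big(|G|<m,\ f\notin G,\ G\cup\{f\}\in\mathcal D\big)\ge\lambda\Pr(|G|<m)-\lambda^2-\sum_{A\in\mathcal A,\ f\in A}\lambda^{|A|}.
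$$
The left sides add up to at most $m$. Summing over $f$ and solving for $\Pr(|G|<m)$ gives the lower bound. ∎

## B Containers for ordered graphs

A *monotone $r$-cycle* in a graph on $[n]$ is a cycle $v_1v_2\cdots v_r$ with $v_1<\dots<v_r$. When the elements of an order are numbered along a linear extension, its cover graph has no monotone cycle.

We use two known results. The first combines the removal lemma (Erdős, Frankl and Rödl, 1986) with the stability theorem of Erdős and Simonovits (Simonovits, 1968).

**Stability theorem.** *A graph on $[n]$ with at least $N-o(n^2)$ edges and $o(n^{k+1})$ cliques of size $k+1$ differs in $o(n^2)$ pairs from a complete $k$-partite graph whose parts have size $n/k+o(n)$.*

The second is Theorem 2.2 of Balogh, Morris and Samotij (2015), applied to the family of vertex sets that span at least a fixed proportion of the edges. For a hypergraph $\mathcal H$, let $v(\mathcal H)$ and $e(\mathcal H)$ be its numbers of vertices and edges. Let $\Delta_j(\mathcal H)$ be the largest number of edges that contain $j$ given vertices.

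**Container theorem.** *For all $r\ge2$, $C_0\ge1$ and $\varepsilon'>0$, there is $C_1$ with the following property. Let $\mathcal H$ be a nonempty $r$-uniform hypergraph and $\tau\in(0,1)$, with*
$$
\Delta_j(\mathcal H)\le C_0\,\tau^{j-1}e(\mathcal H)/v(\mathcal H)\qquad(1\le j\le r).
$$
*Then there is a map $f$ such that every independent set $I$ contains a set $S$ with $|S|\le C_1\tau v(\mathcal H)$ and $I\setminus S\subset f(S)$, where $f(S)$ spans at most $\varepsilon'e(\mathcal H)$ edges.*

**Lemma 9.** *For every $\alpha>0$ there is $\varepsilon'>0$ such that the following holds for large $n$. Let $\Gamma$ be a graph on $[n]$ with at least $(1-\varepsilon')N$ edges and at most $\varepsilon'n^r$ monotone $r$-cycles, for both $r=k+1$ and $r=k+2$. Direct its edges towards the larger label. Then $\Gamma$ has at most $\alpha n^2$ defects for some layering.*

*Proof.* It suffices to consider a sequence of graphs with $\varepsilon'\to0$ and $n\to\infty$. Each clique of size $k+1$ carries a monotone $(k+1)$-cycle, so the stability theorem applies. Colour the vertices according to the resulting parts. Call an increasing sequence of vertices *proper* if cyclically consecutive terms have different colours. For $r\in\{k+1,k+2\}$, there are $o(n^r)$ proper sequences of length $r$.

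Fix a large integer $J$ and cut $[n]$ into $J$ intervals of nearly equal size. A colour is *present* in an interval if it has at least $n/J^2$ vertices there. Every interval has a present colour, and every colour is present in at least $J/k-2$ intervals.

We claim that no four distinct intervals, in cyclic order, have present colours $a,a',a,a''$ with $a',a''\ne a$. Otherwise, for each colour not yet used, add a further interval in which it is present. The resulting cyclic word has length $k+1$ if $a'\ne a''$, and $k+2$ if $a'=a''$. Its consecutive letters are different. This gives at least $(n/J^2)^r$ proper sequences of that length $r$, a contradiction.

In particular, two given colours are both present in at most three intervals. Discard the at most $3k^2/2$ intervals with several present colours. For $J$ large, all colours are present among the remaining intervals. By the claim, each colour occupies a cyclic arc of them. Read from left to right, they form either $k$ monochromatic blocks, or $k+1$ blocks of which the first and the last have the same colour.

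Number the blocks from $0$, and extend this numbering to a nondecreasing layering. Only $O(k^2n/J)$ vertices lie in a discarded interval or have a colour that is not present in their interval. An edge between two other vertices of different colours is regular. There are thus $O(k^2n^2/J)+o(n^2)$ defects, and we take $J$ large. ∎

*Proof of Proposition 3.* Set $\alpha=\eta/100$, and take $\varepsilon'$ from Lemma 9. We may fix a linear extension, at the price of a factor $n!=e^{o(m)}$.

For $r\in\{k+1,k+2\}$, let $\mathcal H_r$ be the hypergraph whose vertices are the pairs of $[n]$ and whose edges are the $\binom nr$ monotone $r$-cycles. Any $j<r$ edges of a cycle span at least $j+1$ vertices, so $\Delta_j\le n^{r-j-1}$ for $j<r$. Also $\Delta_r=1$. The container theorem therefore applies with $\tau=n^{-1+1/k}$, since $\tau\ge1/n$ and $\tau^{r-1}n^{r-2}\ge1$.

Apply it to both hypergraphs and intersect the containers. Each cover graph $G$ contains sets $S_1,S_2$ whose union has size $j=O(n^{1+1/k})=o(m)$, such that
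$$
G\setminus(S_1\cup S_2)\subset\Gamma.
$$
The graph $\Gamma$ depends only on $(S_1,S_2)$ and has at most $\varepsilon'n^r$ monotone $r$-cycles for both values of $r$. For a given $j$, there are at most $(3n^2)^j/j!$ choices of $(S_1,S_2)$. Over the range of $j$ just described,
$$
\sum_j\frac{(3n^2)^j}{j!}\,\frac{N^{m-j}}{(m-j)!}\le\frac{N^m}{m!}\sum_j\binom mj12^j=e^{o(m)}\frac{N^m}{m!}. \tag{7}
$$

By (7), the containers with $|\Gamma|<(1-\varepsilon')N$ account for at most $e^{-\varepsilon'm+o(m)}N^m/m!$ diagrams.

For any other container, take the layering of Lemma 9. Then $\Gamma$ has at most $N$ regular arcs and at most $\alpha n^2\le4\alpha N$ defects. A diagram with more than $\eta m$ defects has at least $\eta m/2$ of them outside $S_1\cup S_2$. Give weight $e$ to each defect and weight $1$ to each regular arc. The number of choices for $G\setminus(S_1\cup S_2)$ is then at most
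$$
e^{-\eta m/2}\,\frac{((1+4e\alpha)N)^{m-j}}{(m-j)!}\le e^{-\eta m/3}\,\frac{N^{m-j}}{(m-j)!}.
$$
With (7), this proves the first statement for $\zeta=\frac12\min(\varepsilon',\eta/3)$.

Every container has at most $(1+4\alpha)N$ edges. So (7) also gives $P(n,m)\le e^{4\alpha m+o(m)}N^m/m!$, and $\alpha$ can be taken arbitrarily small. ∎
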